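\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation and remarks}[theorem]{Notation and Remarks}
\newtheorem{example}[theorem]{Example}

\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\newcommand\depth{\operatorname{depth}}
\newcommand\Tor{\operatorname{Tor}}

\begin{document}

\title[On the number of hypersurfaces containing a variety]{On the number of hypersurfaces containing a projective variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
E. Park determined the three largest values of the number of independent equations of degree $m$ of a nondegenerate projective variety of given dimension and codimension, and described the varieties attaining them. This paper gives a short proof of his theorem in arbitrary characteristic. We show that the defect from the largest value is the Hilbert function of a torsion-free module over a polynomial ring, and that this module is a shifted ideal of linear forms when its rank is one. No structure theory of curves or of varieties of low degree is used.
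\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
\noindent We work over an algebraically closed field $K$ of any characteristic, and varieties are reduced and irreducible. Let $X \subset \P^{n+c}$ be a nondegenerate projective variety of dimension $n \geq 1$, codimension $c \geq 2$ and degree $d$. We write $\depth(X)$ for the depth of its homogeneous coordinate ring and put
\begin{equation*}
a_m (X) = h^0 (\P^{n+c} , \mathcal{I}_X (m)).
\end{equation*}
Our subject is how large $a_m(X)$ can be, and what a large value says about $X$.

For quadrics, the answer begins with G. Castelnuovo's inequality $a_2(X) \leq \binom{c+1}{2}$, which is an equality exactly when $d=c+1$. The next value is governed by work of G. Fano, and F. L. Zak \cite{Z} recovered both cases through secant varieties. For curves and arbitrary $m$, the largest and the second largest values are due to J. Harris and S. L'vovsky, respectively. See \cite{L} for these results and their history. E. Park \cite{P1} proved a common generalization, which also covers the third value.

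To state it, fix $n$, $c$ and $m$, and let $\delta_{n,c,m}(k)$ be the $k$th largest of the values taken by $a_m(X)$ as $X$ varies. For $1 \leq t \leq n+1$, put
\begin{align*}
F(n,c,m) &= \binom{m+n+c}{n+c} - (c+1)\binom{m+n-1}{n} - \binom{m+n-1}{n-1},\\
G_t(n,c,m) &= F(n,c,m) - \binom{m+n-1}{n} + \binom{m+t-3}{t-2},
\end{align*}
where $\binom{a}{b}$ is zero unless $0 \leq b \leq a$.

\begin{theorem}[Theorem 1.3 in \cite{P1}]\label{thm:main}
For $X$ as above and $m \geq 2$, the following hold.
\begin{enumerate}
\item[(1)] $\delta_{n,c,m}(1)=F(n,c,m)$, and $a_m(X)$ has this value if and only if $d=c+1$.
\item[(2)] $\delta_{n,c,m}(2)=G_{n+1}(n,c,m)$, and $a_m(X)$ has this value if and only if $d=c+2$ and $\depth(X)=n+1$.
\item[(3)] $\delta_{n,c,m}(3)=G_n(n,c,m)$. When $m \geq 3$, $a_m(X)$ has this value if and only if $d=c+2$ and $\depth(X)=n$.
\item[(4)] When $c \geq 3$, we have $a_2(X)=G_n(n,c,2)$ if and only if the pair $(d,\depth(X))$ is $(c+2,n)$ or $(c+3,n+1)$.
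\end{enumerate}
\end{theorem}

\noindent Later work treats the fourth value for quadrics in characteristic zero \cite{P2} and the analogous question for Betti numbers \cite{HKP}. The only proof of the whole of Theorem \ref{thm:main} that we know of is the original one. It has three ingredients:
\begin{enumerate}
\item[(i)] the formula $a_m(X)=G_t(n,c,m)$ for $d=c+2$ and $t=\depth(X)$, quoted from the structure theory of Hoa, St\"uckrad and Vogel \cite{HSV};
\item[(ii)] the construction, by a case analysis, of a $3$-regular subset of $2c+1$ points in a set in linear semi-uniform position;
\item[(iii)] a study of the deficiency modules of curves, which rests on Clifford's theorem and the projective normality theorem for singular curves, and on a theorem of Green and Lazarsfeld \cite{GL}.
\end{enumerate}

The proof given here assumes none of these. Apart from textbook commutative algebra and the cohomology of line bundles on $\P^1$, it uses only Bertini's theorem. We regard the coordinate ring $R$ of $X$ as a module over a general Noether normalization, and let $M$ be its quotient by the submodule generated in degrees $0$ and $1$. In Section 2 we show that $M$ is torsion-free of rank $d-c-1$ and that
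\begin{equation*}
a_m(X)=F(n,c,m)-\dim_K M_m .
\end{equation*}
In rank one, $M$ is up to a shift an ideal generated by linear forms, and the formula in (i) is just the Hilbert function of that ideal. In Section 3 we treat higher rank. There three points and three monomials take the place of (ii), and one reducible quadric takes the place of (iii). Section 4 collects the cases. We do not recover the full content of (ii) and (iii), which say more than Theorem \ref{thm:main} requires.

\begin{remark}
Several of our tools are borrowed. Studying $R$ over a Noether normalization is a standard method; Cuong and Kwak \cite{CK} apply it to varieties whose degree is almost maximal for their reduction number. Brodmann and Schenzel \cite{BS} obtain the Hilbert series in degree $c+2$ by local cohomology, and show that a non-normal variety of this degree fails to be normal exactly along a linear space. Proposition \ref{prop:rankone} is in the same spirit, though its proof is different. Counting the conditions that a zero-dimensional section imposes on quadrics is Castelnuovo's method. In positive characteristic we follow \cite{P1} in using E. Ballico's semi-uniformity \cite{Ba}. Finally, the device of a linear form $u$ with $u^2=0$ and $uB_1=B_2$ in a graded algebra $B$ comes from work on Koszul algebras; see \cite{C} and \cite{CRV}.
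\end{remark}

\section{The coordinate ring over a Noether normalization}

\noindent In this section we introduce the module $M$ and determine it when $d \leq c+2$.

\begin{notation and remarks}\label{not:setup}
(A) Let $Z$ be a nondegenerate projective variety of positive dimension. Then \emph{every} hyperplane section $Z \cap V(x)$, taken as a scheme, spans the hyperplane $V(x)$. Indeed, if a linear form $y$ vanishes on this scheme, then $y/x$ is a regular function on $Z$ and hence a constant.
\smallskip

\noindent (B) Bertini's theorem \cite[Corollaire 6.11]{J} says, in any characteristic, that the intersection of a projective variety with a general linear subspace is reduced, and is irreducible if its dimension is positive. Together with (A), it gives a dense open set $U$ of $(c+1)$-planes $\Lambda \subset \P^{n+c}$ for which $X \cap \Lambda$ is an integral curve spanning $\Lambda$.

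Let $R$ be the homogeneous coordinate ring of $X$. We choose a basis $x_0,\ldots,x_n,y_1,\ldots,y_c$ of $R_1$ as follows. First take $V(x_2,\ldots,x_n) \in U$. Next take $x_1$ general, so that
\begin{equation*}
\Gamma := X \cap V(x_1,\ldots,x_n) \subset \P^c
\end{equation*}
is a general hyperplane section of an integral curve. It consists of $d$ reduced points which span $\P^c$. Finally take $x_0$ nonzero at all points of $\Gamma$, and complete to a basis. Then $R$ is a finite module of rank $d$ over the polynomial ring $A:=K[x_0,\ldots,x_n]$. Let $\pi : X \to \P^n$ be the corresponding finite projection.
\smallskip

\noindent (C) Over each line $\ell \subset \P^n$ lies a $(c+1)$-plane of $\P^{n+c}$. It belongs to $U$ for the line $V(x_2,\ldots,x_n)$, and hence for a general line. (If $n=1$, then $\ell=\P^1$.) So for general $\ell$ the scheme $\pi^{-1}(\ell)$ is an integral curve, and by (A) the fiber $\pi^{-1}(p)$ spans the $c$-plane over $p$ for \emph{every} $p \in \ell$.
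\smallskip

\noindent (D) We put
\begin{equation*}
N := A+Ay_1+\cdots+Ay_c \subset R, \qquad M := R/N, \qquad \varepsilon := \dim_K M_2 .
\end{equation*}
Since $N_2=A_1R_1$, a minimal set of generators of the $A$-module $R$ consists of $1,y_1,\ldots,y_c$, of $\varepsilon$ elements of degree two, and possibly of elements of higher degree.
\end{notation and remarks}

\begin{proposition}\label{prop:torsionfree}
The $A$-module $N$ is free with basis $1,y_1,\ldots,y_c$, and $M$ is torsion-free of rank $d-c-1$. In particular,
\begin{equation}\label{eq:defect}
a_m(X)=F(n,c,m)-\dim_K M_m \quad \mbox{for all $m \geq 2$.}
\end{equation}
\end{proposition}

\begin{proof}
Let $f \in A$ be an irreducible form and consider a homogeneous relation
\begin{equation*}
fz = g_0+g_1y_1+\cdots+g_cy_c \qquad (z \in R,\ g_i \in A).
\end{equation*}
We claim that $f$ divides every $g_i$. If not, then $V(f,g_0,\ldots,g_c) \subset \P^n$ has dimension at most $n-2$. So a general line contains a point $p$ at which $f$ vanishes and some $g_i$ does not. Fix coordinates for $p$ and take $x \in A_1$ with $x(p)=1$. Then $x,y_1,\ldots,y_c$ are coordinates on the $c$-plane over $p$, and the relation says that the nonzero linear form $g_0(p)x+\sum_{i \geq 1} g_i(p)y_i$ vanishes on the scheme $\pi^{-1}(p)$. This contradicts \ref{not:setup}.(C), and the claim follows.

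Taking $z=0$ and $f$ arbitrary, we see that $1,y_1,\ldots,y_c$ are independent over $A$. As $R$ is a domain, the claim also shows that $fz \in N$ implies $z \in N$. Thus the graded module $M$ is torsion-free. Finally, (\ref{eq:defect}) follows from $\dim_K N_m=\binom{m+n}{n}+c\binom{m+n-1}{n}$.
\end{proof}

\begin{proposition}\label{prop:rankone}
Suppose that $d=c+2$ and let $t=\depth(X)$. Then $M \cong P(-1)$, where $P \subset A$ is an ideal generated by $\varepsilon \geq 1$ independent linear forms. Moreover,
\begin{equation*}
t=n+2-\varepsilon \quad \mbox{and} \quad a_m(X)=G_t(n,c,m) \quad \mbox{for all $m \geq 2$.}
\end{equation*}
\end{proposition}

\begin{proof}
We first embed $M$ in $A(-1)$. Since $M$ is torsion-free of rank one and $A$ is factorial, $M \cong J(-b)$ for an integer $b$ and a homogeneous ideal $J$ whose elements have no common factor. A general line $\ell$ misses $V(J)$, so the sheaf of $M$ is $\O(-b)$ near $\ell$. Hence, with $C=\pi^{-1}(\ell)$, the sequence $0 \to N \to R \to M \to 0$ restricts to an exact sequence
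\begin{equation*}
0 \to \O_\ell \oplus \O_\ell(-1)^{c} \to \pi_*\O_C \to \O_\ell(-b) \to 0 .
\end{equation*}
The first sheaf has $h^0=1$ and $h^1=0$, and $h^0(\O_C)=1$ because $C$ is integral. Therefore $h^0(\O_\ell(-b))=0$, that is, $b \geq 1$. Multiplying by $x_0^{b-1}$, we obtain a graded $A$-linear map
\begin{equation*}
\varphi : R \to A(-1) \quad \mbox{with kernel $N$.}
\end{equation*}

Let $P$ be the ideal generated by the $\varepsilon$-dimensional space of linear forms $\varphi(R_2)$. It is prime, and we claim that $\varphi(R)=P$. Let $z \in R_j$, and put $f=\varphi(z)$ and $N'=N+PR$. For $w \in R_2$, the element $fw-\varphi(w)z$ is killed by $\varphi$. Hence $fR_2 \subset N'$. Since $R_1N \subset N+AR_2$, it follows that
\begin{equation*}
fR_1N' \subset N' .
\end{equation*}
Now $1 \in N'$ and $R_1$ generates the algebra $R$, so $j$ applications give $f^jz \in N'$. Applying $\varphi$, we get $f^{j+1} \in P$ and so $f \in P$. This proves $M \cong P(-1)$. Also $\varepsilon \geq 1$ since $M \neq 0$.

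The basis of $N$ is part of a minimal set of generators of $R$, so $\Tor_i^A(R,K) \cong \Tor_i^A(M,K)$ for all $i \geq 1$. Thus $R$ has the same projective dimension as $P$, namely $\varepsilon-1$, and the Auslander--Buchsbaum formula gives $t=n+2-\varepsilon$. Consequently $A/P$ is a polynomial ring in $t-1$ variables, and
\begin{equation}\label{eq:linear}
\dim_K P_{m-1}=\binom{m+n-1}{n}-\binom{m+t-3}{t-2}=F(n,c,m)-G_t(n,c,m).
\end{equation}
We conclude by (\ref{eq:defect}).
\end{proof}

\section{Quadrics through a zero-dimensional section}

\noindent This section deals with the case $d \geq c+3$. Fix coordinates for the points of $\Gamma$, so that forms define elements of the space $K^\Gamma$ of functions on $\Gamma$. Let $h$ be the dimension of the subspace given by quadratic forms. We say that $\Gamma$ is in \emph{linearly general position} if any $c+1$ of its points are independent. This can fail in positive characteristic.

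\begin{lemma}\label{lem:points}
If $\Gamma$ is in linearly general position, then $h \geq \min\{d,2c+1\}$. Otherwise $h \geq c+4$.
\end{lemma}

\begin{proof}
The first statement is Castelnuovo's. Given at most $2c+1$ points in linearly general position and one point among them, there is a pair of hyperplanes which misses that point and contains the others.

For the second, we recall why $\Gamma$ has the following property (cf. \cite{Ba}): \emph{for $r \leq c$, if the span of some $r$ independent points of $\Gamma$ contains a further point of $\Gamma$, then so does the span of any $r$ independent points of $\Gamma$.} The set $\Gamma$ is a general hyperplane section of an integral curve $C \subset \P^{c+1}$. The independent $r$-tuples form an irreducible open subset of $C^r$, and those whose span contains a further point of $C$ form a constructible subset of it. Either this subset or its complement has dimension at most $r-1$. The hyperplanes through the tuples of that smaller set form a family of dimension at most $(r-1)+(c+1-r)=c$, so a general hyperplane contains no such tuple.

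Now suppose that $\Gamma$ is not in linearly general position, and let $r+1$ be the least size of a dependent subset. Thus $2 \leq r \leq c$. Choose coordinates $z_0,\ldots,z_c$ on $\P^c$ whose coordinate points $p_0,\ldots,p_c$ lie in $\Gamma$. For $j=0,1,2$, the span of $\{p_0,\ldots,p_r\} \setminus \{p_j\}$ contains a further point $q_j \in \Gamma$. We have $z_j(q_j)=0$, while $z_i(q_j) \neq 0$ for all other $i \leq r$ by the minimality of $r$. Hence the monomials
\begin{equation*}
z_1z_2, \quad z_0z_2, \quad z_0z_1
\end{equation*}
vanish at all $p_i$, and their values at $q_0,q_1,q_2$ form an invertible diagonal matrix. Together with $z_0^2,\ldots,z_c^2$, they give $c+4$ independent functions on $\Gamma$.
\end{proof}

\begin{proposition}\label{prop:higherrank}
Suppose that $d \geq c+3$.
\begin{enumerate}
\item[(1)] $M$ contains a graded submodule isomorphic to $A(-2)^2$.
\item[(2)] If $c \geq 3$, then $\varepsilon=2$ if and only if $d=c+3$ and $\depth(X)=n+1$.
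\end{enumerate}
\end{proposition}

\begin{proof}
(1) As $c \geq 2$, Lemma \ref{lem:points} gives $h \geq c+3$. So there are $w_1,w_2 \in R_2$ such that $x_0^2,x_0y_1,\ldots,x_0y_c,w_1,w_2$ are independent on $\Gamma$. The stalk of $\pi_*\O_X$ at $[1:0:\cdots:0]$ has rank $d$, and its fiber $K^\Gamma$ has dimension $d$. By Nakayama's lemma the stalk is free, and the elements $1$, $y_i/x_0$, $w_j/x_0^2$ are part of a basis. Therefore $1,y_1,\ldots,y_c,w_1,w_2$ are independent over $A$.
\smallskip

\noindent (2) ($\Longleftarrow$): Here $R$ is a free $A$-module of rank $c+3$, so $1+c+\varepsilon \leq c+3$ by \ref{not:setup}.(D). Also $\varepsilon \geq 2$ by (1).

($\Longrightarrow$): Let $T=R/(x_1,\ldots,x_n)R$. Then $T_2$ is spanned by $x_0T_1$ and two more elements, so
\begin{equation*}
c+3 \leq h \leq \dim_K T_2 \leq c+3 .
\end{equation*}
Since $2c+1 \geq c+4$, Lemma \ref{lem:points} shows that $\Gamma$ is in linearly general position and that $d=c+3$. In particular, evaluation identifies $T_2$ with $K^\Gamma$.

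Split $\Gamma$ into two subsets of $c$ and $3$ points. Neither has more than $c$ points, so they are the exact zero sets in $\Gamma$ of two linear forms $u,v \in T_1$. Moreover, linear forms take arbitrary values on each subset. Thus
\begin{equation*}
uv=0 \quad \mbox{and} \quad T_2=uT_1+vT_1 .
\end{equation*}
In $B:=T/(u-v)T$ these become $u^2=0$ and $B_2=uB_1$, whence $B_3=uB_2=u^2B_1=0$. As $u-v$ has no zero on $\Gamma$, multiplication by it embeds $T_1$ in $T_2$. So $\dim_K B_2=2$ and $\dim_K B=1+c+2=d$. Therefore $K[x_1,\ldots,x_n,u-v]$ is a linear Noether normalization over which $R$, a module of rank $d$, has $d$ generators. Hence $R$ is free over it, and $\depth(X)=n+1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\noindent We first check that the three values in the theorem occur.

\begin{example}\label{ex:existence}
A cone over the rational normal curve in $\P^{c+1}$ has degree $c+1$. For $i=1,2$, let $E_i=\{0,1,\ldots,c+2\} \setminus \{i\}$ and consider the curve of degree $c+2$ in $\P^{c+1}$ parametrized by the monomials $s^e$, $e \in E_i$. As $c \geq 2$, the set $E_2+E_2$ is all of $\{0,1,\ldots,2c+4\}$, while $E_1+E_1$ omits only $1$. So this curve has
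\begin{equation*}
\varepsilon=\dim_K R_2-\dim_K N_2=|E_i+E_i|-(2c+3)=i .
\end{equation*}
Passing to a cone does not change $c$, $d$ or $\varepsilon=\binom{c+1}{2}-a_2(X)$. By Proposition \ref{prop:rankone}, the $n$-dimensional cones over these two curves have depth $n+1$ and $n$, respectively.
\end{example}

\noindent {\bf Proof of Theorem \ref{thm:main}.} We drop the arguments $(n,c,m)$. By (\ref{eq:linear}), $F-G_t$ is the dimension of the ideal $(x_0,\ldots,x_{n+1-t}) \subset A$ in degree $m-1 \geq 1$. Hence
\begin{equation*}
F>G_{n+1}>G_n>\cdots>G_1 \quad \mbox{and} \quad F-G_n=2\dim_K A_{m-2}-\dim_K A_{m-3}.
\end{equation*}
Now every $X$ falls under exactly one of the following cases.
\begin{enumerate}
\item[(a)] If $d=c+1$, then $M=0$ and $a_m(X)=F$ by Proposition \ref{prop:torsionfree}.
\item[(b)] If $d=c+2$, then $a_m(X)=G_t$ with $t=\depth(X)$ by Proposition \ref{prop:rankone}.
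\item[(c)] If $d \geq c+3$, then (\ref{eq:defect}) and Proposition \ref{prop:higherrank}.(1) give
\begin{equation*}
a_m(X) \leq F-2\dim_K A_{m-2}=G_n-\dim_K A_{m-3}.
\end{equation*}
So $a_m(X) \leq G_n$, and the inequality is strict when $m \geq 3$.
\end{enumerate}
The values $F$, $G_{n+1}$ and $G_n$ are attained by Example \ref{ex:existence}. This proves (1), (2) and (3).

For (4), let $m=2$ and $c \geq 3$. The equality $a_2(X)=G_n$ means that $\varepsilon=2$. This is impossible in case (a), and in case (b) it is equivalent to $\depth(X)=n$. In case (c) it is equivalent to $d=c+3$ and $\depth(X)=n+1$ by Proposition \ref{prop:higherrank}.(2). \qed

\end{document}
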